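\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CL}{\textup{CL}}
\newcommand{\co}{\overline{\textup{co}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{Conical limit sets and porosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Crane and Short identified the sets of divergence of sequences of M\"obius maps of $S^m$ with the conical limit sets of subsets of hyperbolic space, and extended the theorems of Erd\H{o}s, Piranian and Thron about these sets to all dimensions. We give simpler proofs of their main results, in full generality. Most of the work, including the characterisation of the countable conical limit sets, reduces to Baire's theorem and one short lemma about countable unions. The same tools show that the intersection of two sets of divergence need not be a set of divergence, which answers a question of Piranian and Thron.
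\end{abstract}

\maketitle

\section{Introduction}\label{S: intro}

The \emph{set of divergence} of a sequence $(G_n)$ of M\"obius maps of the sphere $S^m$ consists of the points $x$ at which $(G_n(x))$ has no limit. Motivated by continued fractions, George Piranian and Wolfgang Thron \cite{PT} asked which subsets of $S^2$ occur in this way, and Paul Erd\H{o}s and Piranian \cite{EP} answered the question for countable sets. Edward Crane and Ian Short \cite{CS} recast the subject in terms of the hyperbolic space $H^{m+1}$ bounded by $S^m$, for any $m\geq 1$. Our purpose is to give simpler proofs of the four results stated in the introduction of \cite{CS}, which we now recall with their original numbering.

A sequence in $H^{m+1}$ converges \emph{conically} to $x\in S^m$ if it tends to $x$ while staying a bounded distance from a geodesic ray that ends at $x$. For $W\subseteq H^{m+1}$, the \emph{limit set} $\Lambda(W)$ is the set of points of $S^m$ that are limits of sequences in $W$, and the \emph{conical limit set} $\Lambda_c(W)$ is the set of those that are conical limits. We write $\CL(m)$ for the class of all sets $\Lambda_c(W)$.

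\begin{proposition}\label{P: connection}
The sets of divergence of sequences of orientation-preserving M\"obius maps of $S^m$ are exactly the members of $\CL(m)$.
\end{proposition}

The first theorem locates $\CL(m)$ among the Borel sets. For $m=2$ it goes back to \cite{EP,PT}.

\begin{theorem}\label{T: Borel}
Let $m\geq 1$.
\begin{enumerate}
\item Every member of $\CL(m)$ is a $G_{\delta\sigma}$ set, but some $G_{\delta\sigma}$ subset of $S^m$ is not in $\CL(m)$.
\item Every $G_\delta$ subset of $S^m$ is in $\CL(m)$, but some member of $\CL(m)$ is not a $G_\delta$ set.
\item Every $G_{\delta\sigma}$ set that lies in a round $(m-1)$-sphere is in $\CL(m)$.
\item Some homeomorphism of $S^m$ carries a member of $\CL(m)$ to a set that is not in $\CL(m)$.
\end{enumerate}
\end{theorem}

The second theorem collects three further properties of the class.

\begin{theorem}\label{T: properties}
Let $m\geq 1$.
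\begin{enumerate}
\item Suppose that $X\subseteq S^m$ is covered by open sets $U_i$, $i\in I$. Then $X$ is in $\CL(m)$ exactly when all the sets $X\cap U_i$ are.
\item Given $E,F\subseteq S^m$, there is a set $W$ with $\Lambda_c(W)=E$ and $\Lambda(W)=F$ if and only if $E\in\CL(m)$, $F$ is closed, and $F^\circ\subseteq\overline{E}\subseteq F$.
\item If $A\in \CL(m)$ and $f$ is a homeomorphism of $S^m$ that is quasiconformal (quasisymmetric, when $m=1$), then $f(A)\in\CL(m)$.
\end{enumerate}
\end{theorem}

The third is the theorem of Erd\H{o}s and Piranian, in all dimensions. The hyperbolic convex hull $\co(E)$ of a set $E\subseteq S^m$ is the intersection of the closed half-spaces whose ideal boundaries contain $E$. Put
\[
E^1=E,\qquad E^{\chi+1}=E^\chi\setminus\Lambda_c\bigl(H^{m+1}\setminus\co(E^\chi)\bigr),
\]
and take intersections at limit ordinals.

\begin{theorem}\label{T: countable}
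Let $m\geq 1$ and let $E\subseteq S^m$ be countable. Then $E\in\CL(m)$ if and only if $E^\chi$ is empty for some ordinal $\chi$.
\end{theorem}

Crane and Short describe their proofs of Theorems~\ref{T: Borel} and~\ref{T: countable} as geometric versions of those in \cite{EP,PT}. We know of no simpler ones, so we compare our arguments with theirs. To realise a countable set as a conical limit set, they choose a double sequence of balls recursively, subject to seven conditions which force the balls to be nested or disjoint. Our main observation, Lemma~\ref{L: union}, is that no such coordination is needed. The balls for each point can be chosen independently, provided that those for the $k$th point are then shrunk by the factor $1/k$. The same lemma replaces their separate constructions for Theorems~\ref{T: Borel}(iii) and~\ref{T: properties}(i).

There are several other savings. Baire's theorem replaces two recursive constructions of Cantor sets, an explicit formula replaces the covering lemma used for $G_\delta$ sets, and one example gives all three negative assertions of Theorem~\ref{T: Borel}. We also do without the Tukia--V\"ais\"al\"a extension theorem, the stability of quasigeodesics, and the classification of pointwise limits of M\"obius maps.

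Several ingredients are borrowed, and are proved again here. From \cite{CS} we take the description of conical limits by balls, the notion of a dune, Lemma~\ref{L: hull}, and the construction for Theorem~\ref{T: properties}(ii). That paper also mentions, without details, that Theorem~\ref{T: properties}(iii) has a direct proof. Lemma~\ref{L: Aebischer} is due to Aebischer \cite{Aeb}, and Lemma~\ref{L: Baire} is a standard category argument. Our use of a least ordinal in Lemma~\ref{L: union} is modelled on a classical proof that scattered sets are $G_\delta$ sets.

Piranian and Thron asked whether sets of divergence are closed under finite intersections. The question is repeated as Problem~1 of \cite{CS}, where a negative answer is conjectured, and we have found no solution in the literature. Our last result settles it, because the complement of a countable set is a $G_\delta$ set and so belongs to $\CL(m)$.

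\begin{theorem}\label{T: intersection}
For each $m\geq 1$ there are a set $A\in\CL(m)$ and a countable set $Y$ such that $A\setminus Y\notin\CL(m)$.
\end{theorem}

This is proved in \S\ref{S: intersection}, on which nothing else in the paper depends.

\section{Background and Definitions}\label{S: background}

\subsection{Conical limits and families of balls}\label{SS: balls}

Except in \S\ref{S: divergence} we use the upper half-space model $\mathbb{H}^{m+1}=\{(t,v): t>0,\ v\in\R^m\}$, whose ideal boundary is $\R^m\cup\{\infty\}$. We identify the point $(t,v)$ with the open Euclidean ball $B(v,t)\subseteq\R^m$, so that a subset of $\mathbb{H}^{m+1}$ is a family of balls. The hyperbolic distance $\rho$ from $(t,v)$ to the vertical geodesic above $x\in\R^m$ satisfies $\sinh\rho=|v-x|/t$; see \cite[\S7.20]{Bea}. Therefore $B(v_n,t_n)$ converges conically to $x$ if and only if
\begin{equation}\label{E: conical}
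t_n\to0\quad\text{and}\quad |v_n-x|=O(t_n).
\end{equation}
For a family of balls $\cB$, write $L(\cB)=\Lambda_c(\cB)\cap\R^m$. By \eqref{E: conical}, none of the following operations changes $L(\cB)$, where $\epsilon>0$ and $c\in(0,1]$ are fixed:
\begin{itemize}
\item[(a)] deleting the balls of radius at least $\epsilon$;
\item[(b)] deleting the balls whose centres are at distance at least $\epsilon$ from $L(\cB)$;
\item[(c)] replacing each ball by a ball inside it with $c$ times the radius.
\end{itemize}
Conical convergence to $\infty$ requires $t_n\to\infty$, which (a) rules out. Hence a set $A\subseteq\R^m$ is in $\CL(m)$ if and only if $A=L(\cB)$ for some $\cB$. The class $\CL(m)$ is M\"obius invariant and contains $S^m=\Lambda_c(H^{m+1})$, and every other set can be moved into $\R^m$ by a M\"obius map. We make this normalisation freely.

For an open set $U\subseteq\R^m$, let
\[
h_U(v)=\min\bigl\{1,\ \dist(v,\R^m\setminus U)^2\bigr\},
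\]
where the distance to the empty set is infinite. This function is continuous, and is positive exactly on $U$. The \emph{dune} of $U$ is the family $\cD(U)$ of balls $B(v,t)$ with $t\leq h_U(v)$. Each of these balls lies in $U$.

\begin{lemma}\label{L: dune}
Suppose that $B_n=B(v_n,t_n)$ converges conically to $x$.
\begin{enumerate}
\item If $x\in U$, then $B_n\in\cD(U)$ for all large $n$.
\item There is an $N$, independent of $U$, such that if $B_n\in\cD(U)$ for some $n\geq N$, then $x\in U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $t_n\to0$ and $h_U(v_n)\to h_U(x)>0$. For (ii), use \eqref{E: conical} to choose $N$ so that $|v_n-x|^2<t_n$ for $n\geq N$. If also $t_n\leq h_U(v_n)$, then $|v_n-x|<\dist(v_n,\R^m\setminus U)$.
\end{proof}

It follows that, for every family $\cB$,
\begin{equation}\label{E: dune}
L(\cB\cap\cD(U))=L(\cB)\cap U,\qquad L(\cB\setminus\cD(U))=L(\cB)\setminus U.
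\end{equation}
Taking $\cB$ to be the family of all balls, we see that open sets belong to $\CL(m)$.

\subsection{Porosity and convex hulls}\label{SS: porosity}

\begin{definition}
A \emph{hole} of a set $F\subseteq\R^m$ is an open ball disjoint from $F$. We say that $F$ is \emph{porous} at $x$ if some sequence of holes of $F$ converges conically to $x$.
\end{definition}

This is the usual upper porosity of real analysis \cite{Zaj}. The points at which $F$ is not porous are the `good points' of Erd\H{o}s and Piranian.

\begin{lemma}\label{L: hull}
A set $F\subseteq\R^m$ is porous at $x\in\R^m$ if and only if $x\in\Lambda_c(\mathbb{H}^{m+1}\setminus\co(F))$.
\end{lemma}

\begin{proof}
A point lies outside $\co(F)$ exactly when it lies in an open hyperbolic half-space whose base, an open subset $D$ of $\R^m$, misses $F$. So if $B(v,t)$ is a hole of $F$, then $(t/2,v)\notin\co(F)$.

Conversely, let $(t,v)$ lie in such a half-space. If $D=B(a,r)$, then $|v-a|<r$ and $t<r$. If $D$ is the exterior of $B(a,r)$, then $|v-a|>r-t$. Otherwise $D$ is a Euclidean half-space containing $v$. Moving $v$ by at most $2t$ (towards $a$, away from $a$, or away from $\partial D$, respectively) gives a point $v'$ with $B(v',t)\subseteq D$, and this ball is a hole of $F$. By \eqref{E: conical}, both substitutions preserve conical convergence to $x$.
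\end{proof}

\section{Sets of divergence and conical limit sets}\label{S: divergence}

\subsection{Convergence of sequences of M\"obius maps}

In this section $H^{m+1}$ is the unit ball of $\R^{m+1}$. In this model $(w_n)$ converges conically to $x\in S^m$ if and only if $|w_n|\to1$ and $|x-w_n|=O(1-|w_n|)$. Let $G$ be a M\"obius map of the ball and let $w=G^{-1}(0)$, so that $|w|=|G(0)|$. The standard identities \cite[Chapter II]{Ahl}
\[
|G(x)-G(y)|^2=|G'(x)|\,|G'(y)|\,|x-y|^2,\qquad |G'(x)|=\frac{1-|w|^2}{1-2x\cdot w+|x|^2|w|^2}
\]
show that, for $x,y\in S^m$,
\begin{align}
|G(x)-G(0)|&=\frac{1-|w|^2}{|x-w|},\label{E: one}\\
|G(x)-G(y)|&=\frac{(1-|w|^2)\,|x-y|}{|x-w|\,|y-w|}.\label{E: two}
\end{align}
Given a sequence $(G_n)$, we write $w_n=G_n^{-1}(0)$.

\begin{lemma}[Aebischer {\cite[Theorem 5.2]{Aeb}}]\label{L: Aebischer}
Suppose that $G_n(0)\to p\in S^m$, and let $x\in S^m$. Then $G_n(x)\to p$ if and only if $x\notin\Lambda_c(\{w_n\})$.
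\end{lemma}

\begin{proof}
We have $|w_n|\to1$. By \eqref{E: one}, $G_n(x)\not\to p$ exactly when $|x-w_n|/(1-|w_n|)$ has a bounded subsequence.
\end{proof}

\subsection{Proof of Proposition~\ref{P: connection}}

Let $A$ be the set of divergence of $(G_n)$, and let $Z=S^m\setminus A$. Suppose first that two distinct points $x,y\in Z$ have the same limit $p$. By \eqref{E: one} and \eqref{E: two},
\[
|G_n(x)-G_n(0)|\,|G_n(y)-G_n(0)|\leq\frac{|G_n(x)-G_n(y)|}{|x-y|}\to0.
\]
The smaller factor on the left tends to $0$, so $G_n(0)\to p$. If every point of $Z$ has limit $p$, then $A=\Lambda_c(\{w_n\})$ by Lemma~\ref{L: Aebischer}. If some $u\in Z$ has another limit, then $w_n\to u$ by \eqref{E: one}, and the lemma shows that $A$ is empty.

Now suppose that distinct points of $Z$ have distinct limits. We claim that $Z$ is closed, so that $A$ is open and belongs to $\CL(m)$. We may assume that $Z$ is infinite. No subsequence of $(w_n)$ tends to a point $u\in S^m$, since by \eqref{E: two} all points of $Z\setminus\{u\}$ would then have the same limit. Thus $\sup|w_n|<1$, and by \eqref{E: two} the maps $G_n$ are uniformly Lipschitz on $S^m$. The set on which they converge is therefore closed.

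Conversely, let $A=\Lambda_c(W)$. We may assume that $A\neq\emptyset$, since otherwise a constant sequence of maps will do. Let $\{w_n\}$ be a maximal subset of $W$ whose points are at mutual hyperbolic distances at least $1$. Then $|w_n|\to1$ and $\Lambda_c(\{w_n\})=A$. Fix $p\in S^m$. Choose an orientation-preserving map taking $w_n$ to $0$, and follow it by a rotation to obtain $G_n$ with $G_n(w_n)=0$ and $G_n(0)=|w_n|p$. Let $T$ be an orientation-preserving parabolic map fixing $p$, so that $T^n(x)\to p$ for all $x\in S^m$. The sequence $G_1,T,G_2,T^2,\dots$ converges at $x$ exactly when $G_n(x)\to p$. By Lemma~\ref{L: Aebischer} its set of divergence is $A$. \qed

\section{Proofs of the Main Theorems}\label{S: proofs}

\subsection{Two basic lemmas}

A union of countably many families of balls may have unwanted conical limit points, which come from sequences that draw on infinitely many of the families. The first lemma gives a condition under which we can eliminate them.

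\begin{lemma}\label{L: union}
For $k=1,2,\dots$, let $A_k=L(\cB_k)$ and let $\beta(k)$ be an ordinal. Suppose that the balls of $\cB_k$ are holes of $A_j$ whenever $j\neq k$ and $\beta(j)\geq\beta(k)$. Then $\bigcup_k A_k\in\CL(m)$.
\end{lemma}

\begin{proof}
By (b), we may assume that the centres of the balls of $\cB_k$ are within $1/k$ of $A_k$. Let
\[
\cB=\{B(v,t/k): k\geq1,\ B(v,t)\in\cB_k\}.
\]
By (c), $L(\cB)$ contains each $A_k$. Suppose that $x\in L(\cB)$ lies in no $A_k$, and choose balls $B(v_n,t_n)\in\cB_{k_n}$ such that $B(v_n,t_n/k_n)$ converges conically to $x$. No value $k$ is taken infinitely often by $k_n$, as otherwise $x\in A_k$. So $k_n\to\infty$. Since $|v_n-x|=O(t_n/k_n)$, after discarding finitely many terms we have $x\in B(v_n,t_n)$ for all $n$.

Choose $N$ for which $\beta(k_N)$ is least. Then $B(v_N,t_N)$ is a neighbourhood of $x$ that misses $A_{k_n}$ for all large $n$. This is impossible, because $\dist(x,A_{k_n})\leq|x-v_n|+1/k_n\to0$.
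\end{proof}

The lemma also applies to finitely many families, as we may take the rest to be empty. The second lemma produces conical limit points.

\begin{lemma}\label{L: Baire}
Let $K\subseteq\R^m$ be closed. Suppose that, for each open set $V$ that meets $K$, there are arbitrarily small balls of $\cB$ that meet $V\cap K$. Then $L(\cB)$ contains a dense $G_\delta$ subset of $K$.
\end{lemma}

\begin{proof}
Let $O_n$ be the union of the balls of $\cB$ of radius less than $1/n$. Then $O_n\cap K$ is open and dense in $K$, and $\bigcap_n O_n\subseteq L(\cB)$. Now apply Baire's theorem.
\end{proof}

\subsection{Proof of Theorem~\ref{T: countable}}

We may assume that $E\subseteq\R^m$. By Lemma~\ref{L: hull}, we obtain $E^{\chi+1}$ from $E^\chi$ by removing the points at which $E^\chi$ is porous.

Suppose that some $E^\chi$ is empty. List the points of $E$ as $x_1,x_2,\dots$, and let $\beta(k)$ be the ordinal for which $x_k\in E^{\beta(k)}\setminus E^{\beta(k)+1}$. Let $\cB_k$ be any sequence of holes of $E^{\beta(k)}$ that converges conically to $x_k$. Then $L(\cB_k)=\{x_k\}$, and $x_j\in E^{\beta(k)}$ whenever $\beta(j)\geq\beta(k)$. So $E\in\CL(m)$ by Lemma~\ref{L: union}.

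Suppose instead that no $E^\chi$ is empty. These sets decrease, so they are eventually equal to a non-empty set $F$ which is porous at none of its points. In particular, $K=\overline F$ has no isolated points. Assume that $E=L(\cB)$. If an open set $V$ meets $K$, take $x\in V\cap F$ and a sequence in $\cB$ that converges conically to $x$. All but finitely many of its terms lie in $V$ and, since $F$ is not porous at $x$, meet $F$. By Lemma~\ref{L: Baire}, $E$ contains a dense $G_\delta$ subset of the perfect set $K$. Such a subset is uncountable, which is a contradiction. \qed

\subsection{Proof of Theorem~\ref{T: Borel}, the inclusions in parts (i)--(iii)}

The inclusion in (i) follows from the formula
\[
L(\cB)=\bigcup_{c=1}^\infty\,\bigcap_{n=1}^\infty\,\bigcup\bigl\{B(v,ct): B(v,t)\in\cB,\ t<1/n\bigr\}.
\]

For (ii), let $A=\bigcap_k U_k$, where $U_1\supseteq U_2\supseteq\cdots$ are open in $\R^m$. Put $h_k=h_{U_k}/k$ and
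\[
\cB=\{B(v,h_k(v)): k\geq1,\ v\in U_k\}.
\]
If $x\in A$, then $B(x,h_k(x))$ converges conically to $x$. Conversely, suppose that $B(v_n,h_{k_n}(v_n))$ converges conically to $x$. By Lemma~\ref{L: dune}(ii), $x\in U_{k_n}$ for all large $n$. If $k_n$ took a value $k$ infinitely often, then we would have $x\in U_k$ and yet, by continuity, $h_k(x)=0$. So $k_n\to\infty$ and $x\in A$. Thus $A=L(\cB)$.

For (iii), let $\Sigma$ be a round $(m-1)$-sphere and let $A=\bigcup_k A_k\subseteq\Sigma$, where each $A_k$ is a $G_\delta$ set. If $A=\Sigma$, then (ii) applies. Otherwise move a point of $\Sigma\setminus A$ to $\infty$, so that $A$ lies in a hyperplane of $\R^m$. By (ii), $A_k=L(\cB_k)$ for some $\cB_k$. Every ball contains a ball of half the radius that misses the hyperplane, so by (c) we may take each $\cB_k$ to consist of holes of $A$. Now apply Lemma~\ref{L: union} with all $\beta(k)$ equal. \qed

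\subsection{Proof of Theorem~\ref{T: Borel}, part (iv) and strictness}

The classes of $G_\delta$ sets and of $G_{\delta\sigma}$ sets are invariant under homeomorphisms. So once (iv) is proved, neither class can equal $\CL(m)$, and the inclusions in (i) and (ii) are strict.

Let $C$ be the middle-thirds Cantor set, and let $K\subseteq[0,1]$ be a Cantor set of positive measure, formed in the same way by removing shorter middle intervals. Mapping each gap of $K$ linearly onto the corresponding gap of $C$, and fixing the points outside $[0,1]$, determines an increasing homeomorphism $\varphi$ of $\R$ with $\varphi(K)=C$. Then $\Phi(x_1,\dots,x_m)=(\varphi(x_1),x_2,\dots,x_m)$ extends to a homeomorphism of $S^m$.

Let $D$ be the set of points of $K\times\R^{m-1}$ at which that set has Lebesgue density one. Lebesgue's density theorem says that $D$ contains almost every point of $K\times\R^{m-1}$. Hence $D$ is non-empty and has density one at each of its points, so it is porous at none of them. A countable dense subset $E$ of $D$ has the same holes as $D$. Therefore $E^\chi=E$ for all $\chi$, and $E\notin\CL(m)$ by Theorem~\ref{T: countable}.

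On the other hand, for each $n$, every point of $C\times\R^{m-1}$ is within $3^{-n}$ of the centre of a hole of radius $3^{-n}/6$. So the subset $\Phi(E)$ is porous at each of its points, and $\Phi(E)\in\CL(m)$ by Theorem~\ref{T: countable}. \qed

\subsection{Proof of Theorem~\ref{T: properties}, part (i)}

Both conditions hold if $X=S^m$, so we may assume that $X$ and the $U_i$ lie in $\R^m$. If $X\in\CL(m)$, then each $X\cap U_i\in\CL(m)$ by \eqref{E: dune}. Conversely, pass to a countable subcover $U_1,U_2,\dots$, write $X\cap U_k=L(\cC_k)$, and put
\[
\cB_k=\bigl(\cC_k\cap\cD(U_k)\bigr)\setminus\cD(U_1\cup\dots\cup U_{k-1}).
\]
By \eqref{E: dune}, the set $A_k=L(\cB_k)$ equals $(X\cap U_k)\setminus(U_1\cup\dots\cup U_{k-1})$. The balls of $\cB_k$ lie in $U_k$, so they miss $A_j$ for $j>k$. Lemma~\ref{L: union}, with $\beta(k)=k$, shows that $X=\bigcup_kA_k\in\CL(m)$. \qed

\subsection{Proof of Theorem~\ref{T: properties}, part (ii)}

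Let $E=\Lambda_c(W)$ and $F=\Lambda(W)$. Then $F$ is closed and contains $E$. If $K\subseteq F$ is a closed ball of $\R^m$, then arbitrarily small balls of $W$ lie arbitrarily near each interior point of $K$. So $K$ meets $E$ by Lemma~\ref{L: Baire}, and hence $F^\circ\subseteq\overline E$.

Conversely, suppose that $E$ and $F$ satisfy the stated conditions. If $F=S^m$, then $E$ is dense, and any $W$ with $\Lambda_c(W)=E$ will do. Otherwise we may assume that $F$ is a compact subset of $\R^m$. Put $U=\R^m\setminus F$, write $E=L(\cB)$ with all radii less than $1$, and let
\[
W=\bigl(\cB\setminus\cD(U)\bigr)\cup\{B(v,h_U(v)):0<h_U(v)<1\}.
\]
Every ball $B(v,t)$ of $W$ satisfies $\dist(v,F)^2\leq t<1$, so $\Lambda(W)\subseteq F$. The second family in $W$ lies in $\cD(U)$, so it has no conical limit points in $F$. Hence $\Lambda_c(W)=E$, by \eqref{E: dune}. The second family accumulates at every point of $\partial F$, so $\Lambda(W)\supseteq\overline E\cup\partial F=F$. \qed

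\subsection{Proof of Theorem~\ref{T: properties}, part (iii)}

We may assume that $A\neq S^m$ and, after composing $f$ with M\"obius maps, that $A=L(\cB)$ and $f(\infty)=\infty$. It is standard that $f$ and $f^{-1}$ are then quasisymmetric maps of $\R^m$; see \cite[Chapters 10 and 11]{Hei}, and \cite{Vai} for $m=1$. That is, there is a function $\eta\colon(0,\infty)\to(0,\infty)$ such that
\[
|x-v|\leq c\,|u-v|\quad\Longrightarrow\quad|f(x)-f(v)|\leq\eta(c)\,|f(u)-f(v)|
\]
for all $x,u,v\in\R^m$ and $c>0$, and likewise for $f^{-1}$.

For each ball $B=B(v,t)$, choose $u\in\partial B$ and put $B^*=B(f(v),|f(u)-f(v)|)$. A sequence $(B_n)$ converges conically to $x$ exactly when $u_n\to x$, $v_n\to x$ and $|x-v_n|=O(|u_n-v_n|)$. Both $f$ and $f^{-1}$ preserve this condition. Hence $f(A)=L(\{B^*:B\in\cB\})$. \qed

\section{The intersection problem}\label{S: intersection}

The idea behind Theorem~\ref{T: intersection} is that Lemma~\ref{L: Baire} can force a family of balls to lie in prescribed holes, and these holes can be arranged so that it is impossible to remove a certain countable set and nothing else.

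\subsection{A family of balls}

\begin{lemma}\label{L: block}
There are a family $\cH$ of balls with bounded union, and a countable set $Y_0\subseteq L(\cH)$, with the following properties.
\begin{enumerate}
\item Each ball of $\cH$ is at positive distance from the union of the others.
\item If each ball of $\cB$ lies in a ball of $\cH$, and $L(\cB)\cap Y_0=\emptyset$, then some point of $L(\cH)\setminus Y_0$ is not in $L(\cB)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We index the balls by finite words in the positive integers. Fix a unit vector $e$, and put $y_\emptyset=0$ and $s_\emptyset=1$. For a word $\tau=\sigma j$ of length $n\geq1$, put
\[
d_\tau=4^{-j}s_\sigma,\qquad y_\tau=y_\sigma+d_\tau e,\qquad s_\tau=\frac{d_\tau}{8n},\qquad H_\tau=B(y_\tau+3s_\tau e,\,s_\tau).
\]
Let $\cH=\{H_\tau\}$ and $Y_0=\{y_\sigma\}$. The closed ball $R_\tau$ of radius $4s_\tau$ about $y_\tau$ contains $H_\tau$ and $B(y_\tau,s_\tau)$, and these two balls are at distance $s_\tau$ from each other. The points of $R_\tau$ are at distances between $d_\tau/2$ and $3d_\tau/2$ from $y_\sigma$. Therefore
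\begin{equation}\label{E: separation}
R_{\sigma j}\subseteq B(y_\sigma,s_\sigma)\setminus\{y_\sigma\},\qquad \dist(R_{\sigma i},R_{\sigma j})\geq d_{\sigma j}/8=ns_{\sigma j}\quad(i\neq j).
\end{equation}
It follows that $H_\tau$ is at distance at least $s_\tau$ from every other ball of $\cH$, which proves (i). Also $H_{\sigma j}$ converges conically to $y_\sigma$ as $j\to\infty$, so $Y_0\subseteq L(\cH)$.

Let $\cB$ be as in (ii), and let $\sigma$ have length $n-1$. If every $H_{\sigma j}$ contained a ball of $\cB$ of radius at least $s_{\sigma j}/n$, then these balls would converge conically to $y_\sigma$. So we can choose an infinite word $\alpha$, one letter at a time, such that for each initial segment $\alpha|n$ the balls of $\cB$ in $H_{\alpha|n}$ have radii less than $s_{\alpha|n}/n$. The nested balls $R_{\alpha|n}$ shrink to a point $x$. By \eqref{E: separation}, $x\notin Y_0$ and $x\in B(y_{\alpha|n},s_{\alpha|n})$ for all $n$. Since $H_{\alpha|n}$ converges conically to $x$, we have $x\in L(\cH)$.

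Take $B(v,t)\in\cB$, lying in $H_\tau$ say. Either $\tau=\alpha|n$ for some $n$, or $\tau$ and $\alpha$ first differ in some place $n$. In both cases
\[
|x-v|\geq\max\{nt,\ s_{\alpha|n}\}.
\]
In the first case this follows from the choice of $\alpha$. In the second it follows from \eqref{E: separation}, because $v\in R_{\tau|n}$, $x\in R_{\alpha|n}$ and $t\leq s_{\tau|n}$. So $v\to x$ forces $n\to\infty$, and then $|x-v|/t\to\infty$. Thus $x\notin L(\cB)$.
\end{proof}

\subsection{Proof of Theorem~\ref{T: intersection}}

Let $Q$ be the closure of the union of the balls of $\cH$, and let $V_1,V_2,\dots$ be the balls with rational centres and radii. We choose images $(\cH_k,Y_k,Q_k)$ of $(\cH,Y_0,Q)$ under similarities, in turn. If $V_k$ is covered by $Q_1,\dots,Q_{k-1}$, we take the $k$th image to be empty. Otherwise we place $Q_k$ in $V_k$, disjoint from the earlier sets and so small that
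\begin{equation}\label{E: small}
\diam Q_k\leq\dist(Q_k,Q_j)/k\qquad(j<k).
\end{equation}
Put $A=\bigcup_kL(\cH_k)$ and $Y=\bigcup_kY_k$. The sets $Q_k$ are disjoint, so $A\in\CL(m)$ by Lemma~\ref{L: union}.

Let $K$ be the complement of the union of the balls of all the $\cH_k$. These balls are disjoint, so every hole of $K$ lies in one of them. If $Q_k$ is empty, then the connected set $V_k$ lies in a single $Q_j$, and hence, by Lemma~\ref{L: block}(i), in a single ball of $\cH_j$. Thus $Q_k\neq\emptyset$ whenever $V_k$ meets $K$. Moreover, each neighbourhood of a point of $L(\cH_k)$ contains the boundary of a ball of $\cH_k$, and this boundary lies in $K$ at positive distance from $L(\cH_k)$. Hence $A\cap K$ is meagre in $K$.

Suppose that $A\setminus Y=L(\cB)$. This set contains no dense $G_\delta$ subset of $K$. By Lemma~\ref{L: Baire} there is a ball $V_k$ meeting $K$ such that all sufficiently small balls of $\cB$ miss $V_k\cap K$. Let $\cB'$ consist of the balls of $\cB$ that lie in balls of $\cH_k$. Lemma~\ref{L: block}(ii) gives a point $x\in L(\cH_k)\setminus Y_k$ that is not in $L(\cB')$. Since $x\in A\setminus Y$, some sequence $B(v_n,t_n)$ in $\cB\setminus\cB'$ converges conically to $x$.

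For large $n$ the ball $B(v_n,t_n)$ lies in $V_k$ and is a hole of $K$, so it lies in a ball of $\cH_{j_n}$ for some $j_n\neq k$. Each $Q_j$ with $j\neq k$ is at positive distance from $x$, so $j_n\to\infty$. By \eqref{E: small}, for large $n$,
\[
t_n\leq\diam Q_{j_n}\leq|v_n-x|/j_n,
\]
which contradicts \eqref{E: conical}. Therefore $A\setminus Y\notin\CL(m)$. \qed

\medskip

Theorem~\ref{T: intersection} also gives a negative answer to Problem~2 of \cite{CS}, on intersections with $G_\delta$ sets. It does not settle Problem~3 of that paper, which asks whether a Cartesian product of two conical limit sets must be a conical limit set.

\end{document}
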